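\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\smid}{\sigma_{\mathrm{mid}}}
\newcommand{\nmi}{n_{\mathrm{mid}}}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\nout}{n_{\mathrm{out}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\title[Linear improvements of the irregular Moore bound]{Linear improvements of the irregular Moore bound for girths seven and eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Alon, Hoory and Linial, a graph of average degree $d$ and girth at least $2k+1$ has at least $m(d,k)=1+d\sum_{i=0}^{k-1}(d-1)^i$ vertices. For graphs of minimum degree $d$, Garbe recently improved this Moore bound by $(1-o(1))d/8$ for girth $7$ and by $\Omega(d^{3/5})$ for girth $11$. We raise the improvement for girth $11$ to $\Omega(d)$, and we prove both linear bounds assuming only that the average degree is at least $d$. If $d$ is bounded away from the integers, we gain $\Omega(d^{k-1})$ for every $k\ge2$. In the degree/diameter problem we raise the lower bound on the defect from $\Omega(d^{1/2})$ to $\Omega(d^{7/9})$ for diameter $3$, and from $\Omega(d^{3/10})$ to $\Omega(d^{21/25})$ for diameter $5$.
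\end{abstract}

\maketitle

\section{Introduction}

In a graph of girth at least $2k+1$, the paths of length at most $k$ that start at a given vertex have distinct ends. If the minimum degree is $d$, the order of the graph is therefore at least the \emph{Moore bound}
\[
m(d,k)\coloneqq1+d\sum_{i=0}^{k-1}(d-1)^i\;.
\]
Alon, Hoory and Linial~\cite{AHL} proved that it suffices to assume average degree at least $d$, where $d\ge2$ is any real number. In both settings we call $|V(G)|-m(d,k)$ the \emph{excess} of $G$.

For minimum degree $d\ge3$ and $k\ge3$, the excess is not $0$ by work of Hoffman and Singleton~\cite{HS}, Bannai and Ito~\cite{BI73} and Damerell~\cite{Dam}, and it is not $1$ by~\cite{BI81}. Bollob\'as~\cite[p.~163]{Bol} asked whether the least possible excess is bounded. Garbe~\cite{Gar} showed that it is not: for minimum degree $d$, it exceeds $(\sqrt d-2)^2/8$ for girth $7$ and is $\Omega(d^{3/5})$ for girth $11$. Filipovski and Alam~\cite{FA} have since used the first bound to classify the graphs of girth $7$ and excess $2$. We know of no published bounds that grow faster than Garbe's for these two girths.

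Our first result makes the bound for girth $11$ linear. It also weakens the hypothesis to that of Alon, Hoory and Linial.

\begin{thm}\label{thm:girth11}
There is $c>0$ such that, for all sufficiently large real $d$, every graph of average degree at least $d$ and girth at least $11$ has at least $m(d,5)+c\,d$ vertices.
\end{thm}

For girth $7$ we pass to the average degree without any loss in the leading constant.

\begin{thm}\label{thm:girth7}
Every graph of average degree at least $d$ and girth at least $7$ has at least $m(d,3)+(1-o(1))\,d/8$ vertices, as $d\to\infty$ through the reals.
\end{thm}

The difficulty in both theorems lies in the degrees very close to an integer. For the other degrees a counting argument gives much more, for every odd girth. Let $\langle d\rangle$ be the distance from $d$ to the nearest integer.

\begin{thm}\label{thm:fractional}
For every $k\ge2$ there is $c_k>0$ such that, for all sufficiently large real $d$, every graph of average degree at least $d$ and girth at least $2k+1$ has at least $m(d,k)+c_k\langle d\rangle\,d^{k-1}$ vertices.
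\end{thm}

\subsection*{Degree/diameter problem}
A graph $G$ of maximum degree $d$ and diameter at most $k$ has at most $m(d,k)$ vertices, and $m(d,k)-|V(G)|$ is its \emph{defect}. Cames van Batenburg and Korsky~\cite{CK} constructed graphs of defect $o(d^k)$ for every fixed $k$. Answering a question of Bermond and Bollob\'as~\cite{BB}, Garbe~\cite{Gar} proved that the defect is $\Omega(d^{1/2})$ for $k=3$ and $\Omega(d^{3/10})$ for $k=5$. We improve both exponents.

\begin{thm}\label{thm:diam3}
There is $c>0$ such that every graph of maximum degree $d\ge3$ and diameter at most $3$ has at most $m(d,3)-c\,d^{7/9}$ vertices.
\end{thm}

\begin{thm}\label{thm:diam5}
There is $c>0$ such that every graph of maximum degree $d\ge3$ and diameter at most $5$ has at most $m(d,5)-c\,d^{21/25}$ vertices.
\end{thm}

\subsection*{Sketch of the method}
We work in the framework of~\cite{Gar}. Let $A$ be the adjacency matrix of a $d$-regular graph close to the Moore bound. A certain polynomial $F$ of degree $k$ is small at all non-trivial eigenvalues $\lambda$ of $A$, so these form $k$ clusters. Garbe bounds the typical size $\rho$ of $|F(\lambda)|$ from below by means of an explicit integer polynomial $P$ with $\det P(A)\ne0$. For $k=5$ his polynomial gives $\rho=\Omega(d^{3/10})$.

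We use instead the product of all non-zero differences of eigenvalues, which is a non-zero integer. Restricting the distribution of algebraic integers through their discriminant is a classical idea of Schur~\cite{Sch} and Fekete~\cite{Fek}. For $k=5$ the clusters have shares about $\frac1{12},\frac14,\frac13,\frac14,\frac1{12}$, so a quarter of all pairs of eigenvalues lie in a common cluster. Such pairs differ by about $\rho/d^2$ and all others by about $\sqrt d$. This suggests
\[
(\rho/d^2)^{1/4}\,(\sqrt d)^{3/4}\gtrsim1,\qquad\text{that is,}\qquad\rho\gtrsim\sqrt d\;.
\]
The count is valid only if few pairs of eigenvalues coincide, whereas in a Moore graph each cluster would be a single eigenvalue. The key step is to show that if $\rho\le\sqrt d$, then every eigenvalue has multiplicity $O(n/\log d)$.

Two further arguments connect $\rho$ with the graph. For the average degree, we show that small excess makes almost all degrees equal, so that the identities for regular graphs hold up to a matrix of small rank. For the defect, the obstacle noted in~\cite{Gar} is that two vertices may be joined by many paths of length $k$. We show that these paths essentially lie in a subgraph of small degree, whose effect on a typical eigenvalue is small.

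\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} treats non-backtracking walks in irregular graphs and proves Theorem~\ref{thm:fractional}. Section~\ref{sec:reduction} deduces the other four theorems from two spectral statements, which are proved in Sections~\ref{sec:seven} and~\ref{sec:eleven}. Section~\ref{sec:remarks} gives consequences and open problems. Appendix~\ref{app:facts} lists the standard facts that we use.

\subsection*{Notation}
Graphs are finite and simple. The graph $G$ has order $n$, maximum degree $\Delta$, adjacency matrix $A$ and diagonal degree matrix $D$. The all-one vector and matrix are $\one$ and $J$. We write $\norm X_p$ for the $\ell^p$-norm of the singular values of a matrix $X$, so $\norm X_2$ is the Frobenius norm and $\norm X_\infty$ is the operator norm. Vectors carry the Euclidean norm, and logarithms are natural. Implied constants depend only on $k$. The parameters $d$ and $z$ are assumed to be large, and $o(1)$ refers to their growth.

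\section{Preliminaries}\label{sec:prelim}

\subsection*{Non-backtracking walks}
A walk is \emph{non-backtracking} if it never traverses the same edge in two consecutive steps. Let $S_i$ be the symmetric matrix whose $(u,v)$-entry counts the non-backtracking walks of length at most $i$ from $u$ to $v$. Thus $S_0=I$ and $S_1=I+A$. The following recurrence is standard.

\begin{lem}\label{lem:rec}
In every graph, $S_{i+1}=AS_i-(D-I)S_{i-1}$ for all $i\ge1$.
\end{lem}
\begin{proof}
The matrix $AS_i$ counts the walks $u,v_1,\dots,v$ of length between $1$ and $i+1$ that are non-backtracking from $v_1$ on. Those that are non-backtracking throughout are counted by $S_{i+1}-I$. Each of the others consists of $u,v_1,u$ and a non-backtracking walk of length at most $i-1$ from $u$ to $v$ that does not begin with the edge $uv_1$. Given this last walk, there are $\deg u-1$ choices for $v_1$, or $\deg u$ choices if it has length $0$. Hence $AS_i=(S_{i+1}-I)+(D-I)S_{i-1}+I$.
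\end{proof}

For an integer $z$, let $F_0\coloneqq1$, $F_1\coloneqq x+1$ and $F_{i+1}\coloneqq xF_i-zF_{i-1}$. By Lemma~\ref{lem:rec}, $S_i=F_i(A)$ in a $(z+1)$-regular graph. We need
\[
F_3=x^3+x^2-2zx-z\qquad\text{and}\qquad F_5=x^5+x^4-4zx^3-3zx^2+3z^2x+z^2\;.
\]
We also use the walk count from which Alon, Hoory and Linial derive their theorem.

\begin{lem}[\cite{AHL}]\label{lem:AHL}
A graph of minimum degree at least $2$ and average degree $\bar d$ has at least $n\bar d(\bar d-1)^{i-1}$ non-backtracking walks of length $i$ for every $i\ge1$. In particular, $\one^{\mathsf T}S_k\one\ge n\,m(\bar d,k)$.
\end{lem}

\subsection*{Deviation from a regular graph}
Deleting a vertex of degree less than $d/2$ keeps the average degree at least $d$, and it does not decrease the girth. So in Theorems~\ref{thm:girth11}--\ref{thm:fractional} we may assume that the minimum degree is at least $d/2$.

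If $G$ has girth at least $2k+1$, then $S_k=J-B$, where $B_{u,v}=1$ if $\dist(u,v)>k$ and $B_{u,v}=0$ otherwise. The next lemma is a quantitative form of Singleton's argument that Moore graphs are regular~\cite{Sin}.

\begin{lem}[Degree Lemma]\label{lem:degree}
Let $k\ge2$. Let $G$ have average degree at least $d$, minimum degree at least $d/2$, girth at least $2k+1$ and order $n=m(d,k)+e$, where $e\le d^{k-1}$. Then $e\ge0$, $\one^{\mathsf T}B\one\le ne$ and $\Delta\le(2^{k-1}+o(1))d$. Moreover, there is an integer $d_0$ with
\[
t\coloneqq\sum_u|\deg u-d_0|=O(de)\qquad\text{and}\qquad|d-d_0|=O(e/d^{k-1})\;.
\]
\end{lem}
\begin{proof}
Let $\bar d\ge d$ be the average degree. By Lemma~\ref{lem:AHL},
\[
0\ \le\ \one^{\mathsf T}B\one\ \le\ n\bigl(n-m(\bar d,k)\bigr)\ \le\ ne\;.
\]
In particular, $e\ge0$ and $n=(1+o(1))d^k$. Also $m(\bar d,k)-m(d,k)\le e$, which gives $\bar d-d=O(e/d^{k-1})$. A vertex of degree $\Delta$ has at least $\Delta(d/2-1)^{k-1}$ vertices at distance $k$, and the bound on $\Delta$ follows.

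If $\dist(u,v)\ge k$, then $(S_{k-1})_{u,v}=0$, so Lemma~\ref{lem:rec} gives $(S_{k+1})_{u,v}=\deg u-(AB)_{u,v}$. As $S_{k+1}$ is symmetric, $\deg u-\deg v=(AB)_{u,v}-(AB)_{v,u}$. Summing over ordered pairs,
\begin{equation}\label{eq:singleton}
\sum_{\dist(u,v)\ge k}|\deg u-\deg v|\ \le\ 2\cdot\one^{\mathsf T}AB\one\ \le\ 2\Delta ne\;.
\end{equation}
Let $d_0$ be a vertex degree that is a median of the degree sequence. For each $u$, at least $n/2$ vertices $v$ satisfy $|\deg u-\deg v|\ge|\deg u-d_0|$, and only $O(d^{k-1})\le n/4$ of them have distance less than $k$ from $u$. So the left-hand side of~\eqref{eq:singleton} is at least $nt/4$, and $t\le8\Delta e$. Finally, $|\bar d-d_0|\le t/n=O(e/d^{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
If the excess $e$ is larger than $d^{k-1}$, there is nothing to prove. Otherwise Lemma~\ref{lem:degree} gives $\langle d\rangle\le|d-d_0|=O(e/d^{k-1})$.
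\end{proof}

\section{Reduction to the bulk of the spectrum}\label{sec:reduction}

From now on $k\in\{3,5\}$, $z$ is a large integer and $F\coloneqq F_k$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. Following~\cite{Gar}, we call $\mu_i\coloneqq F(\lambda_i)$ the \emph{error} of $\lambda_i$. In an irregular graph we can control only most of the errors.

\begin{defi}
The graph $G$ is \emph{tame} if it has no cycle of length at most $2k-2$, and satisfies $\Delta\le2^kz$ and $\sum_u|\deg u-(z+1)|\le n$. A set $\sigma\subseteq\{1,\dots,n\}$ is a \emph{bulk} if
\[
|\sigma|\ge(1-z^{-1/25})\,n\qquad\text{and}\qquad|\mu_i|\le z^{3/4}\quad\text{for all }i\in\sigma\;.
\]
We write $\smid\coloneqq\{i\in\sigma:|\lambda_i|\le1\}$.
\end{defi}

The next two theorems say that the mean error on a bulk is at least of order $\sqrt z$.

\begin{thm}\label{thm:bulk7}
Let $k=3$, and let $\sigma$ be a bulk of a tame graph. Then
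\[
|\smid|\ge\bigl(\tfrac12-o(1)\bigr)n\qquad\text{and}\qquad\frac1{|\smid|}\sum_{i\in\smid}|\mu_i|\ \ge\ (1-o(1))\sqrt{z/8}\;.
\]
\end{thm}

\begin{thm}\label{thm:bulk11}
Let $k=5$, and let $\sigma$ be a bulk of a tame graph. Then $\sum_{i\in\sigma}|\mu_i|=\Omega(n\sqrt z)$.
\end{thm}

In the rest of this section we bound the errors from above in terms of the excess and the defect.

\subsection*{Small excess}
The second estimate below extends~\cite[Lemma~4.7]{Gar} to a setting in which $A$ and $B$ need not commute.

\begin{prop}\label{prop:excess}
Let $G$ be as in Lemma~\ref{lem:degree} with $e\le d$, and let $z\coloneqq d_0-1$. Then $G$ is tame and has a bulk $\sigma$ with
\[
\sum_{i\in\sigma}\mu_i^2\le(1+o(1))\,ne\;.
\]
If $k=3$, then moreover $\sum_{i\in\smid}\mu_i^2\le ne/2+o(nz)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:degree} we have $z=d+O(1)$, $n=(1+o(1))z^k$, $\Delta\le2^kz$ and $t=O(z^2)$. So $G$ is tame.

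\smallskip\noindent\emph{A perturbation of small rank.}
The diagonal matrix $E\coloneqq D-d_0I$ has rank at most $t$. By Lemma~\ref{lem:rec}, the matrices $R_i\coloneqq F_i(A)-S_i$ satisfy $R_0=R_1=0$ and
\begin{equation}\label{eq:R}
R_{i+1}=AR_i-zR_{i-1}+ES_{i-1}\;.
\end{equation}
Hence $F(A)=J-B+R_k$, where $R_k$ has rank $O(t)$.

Let $T$ be the set of vertices $u$ with $\deg u\ne d_0$ or $(B\one)_u>z^{11/10}$. Then $|T|\le t+ne/z^{11/10}=O(nz^{-1/10})$. Let $B'$ be obtained from $B$ by replacing the rows and columns indexed by $T$ with zeros. Then
\[
\norm{B'}_\infty\le z^{11/10}\qquad\text{and}\qquad W\coloneqq\norm{B'}_2^2=\one^{\mathsf T}B'\one\le ne\;.
\]
As $B-B'$ has rank at most $2|T|$, the matrix $F(A)+B'$ has rank $O(nz^{-1/10})$. Let $\Pi$ be the orthogonal projection onto its column space.

\smallskip\noindent\emph{The bulk.}
Choose orthonormal vectors $b_1,\dots,b_n$ with $Ab_i=\lambda_ib_i$, and put $w_i\coloneqq\norm{B'b_i}^2$. Since $(I-\Pi)(F(A)+B')=0$, we have $\mu_i(I-\Pi)b_i=-(I-\Pi)B'b_i$, and therefore
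\begin{equation}\label{eq:muw}
\mu_i^2\bigl(1-\norm{\Pi b_i}^2\bigr)\le w_i\;.
\end{equation}
Let $\sigma$ consist of the $i$ with $\norm{\Pi b_i}^2\le z^{-1/20}$ and $w_i\le z^{3/2}/2$. As $\sum_i\norm{\Pi b_i}^2=O(nz^{-1/10})$ and $\sum_iw_i=W=O(nz)$, only $O(nz^{-1/20})$ indices lie outside $\sigma$. By~\eqref{eq:muw}, $\mu_i^2\le(1+o(1))w_i$ for $i\in\sigma$. So $\sigma$ is a bulk, and the first estimate holds.

\smallskip\noindent\emph{The middle eigenvalues.}
Let $k=3$ and $X\coloneqq\sum_{|\lambda_i|\le1}w_i$. It remains to show that $X\le W/2+o(nz)$.

By~\eqref{eq:R}, $R_3=AE+EA+E$, so $\norm{R_3}_2^2=O(\Delta^2t)=O(z^4)$. Also $\norm B_2^2\le ne=O(z^4)$, and thus $\norm{F(A)-J}_2^2=O(z^4)$. By Fact~\ref{fact:norms}(c), the sum of all $\mu_i^2$ except the largest is $O(z^4)$.

Put $\gamma\coloneqq z^{-1/10}$, and call $i$ \emph{large} if $\lambda_i^2>2z(1+\gamma)$. Since $F(x)=(x^2-2z)(x+1)+z$, a large index satisfies $|\mu_i|\ge\gamma|\lambda_i|^3/5$, and hence $\lambda_i^2=O(\mu_i^2/(\gamma z)^2)$. Using $\lambda_i^2\le\Delta^2$ for the one index excepted above, we get $\sum_{i\text{ large}}\lambda_i^2=O(z^{11/5})$. As every $w_i$ is at most $z^{11/5}$, it follows that
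\[
\sum_i\lambda_i^2w_i\ \le\ X+2z(1+\gamma)(W-X)+O(z^{22/5})\;.
\]
On the other hand, $AB'$ has non-negative integer entries, and the non-zero rows of $B'$ belong to vertices of degree $z+1$. Hence
\[
\sum_i\lambda_i^2w_i\ =\ \norm{AB'}_2^2\ \ge\ \one^{\mathsf T}AB'\one\ =\ (z+1)W\ \ge\ zW+X\;.
\]
Together these give $W-X\ge W/(2+2\gamma)-O(z^{17/5})$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:girth11} and~\ref{thm:girth7}]
We may assume that $e\le d$. Take $z$ and $\sigma$ from Proposition~\ref{prop:excess}. For $k=5$, the Cauchy--Schwarz inequality gives $\sum_{i\in\sigma}|\mu_i|\le n\sqrt{2e}$, so $e=\Omega(z)$ by Theorem~\ref{thm:bulk11}. For $k=3$, the same inequality and Theorem~\ref{thm:bulk7} give
\[
(1-o(1))\,\frac n2\cdot\frac z8\ \le\ \sum_{i\in\smid}\mu_i^2\ \le\ \frac{ne}2+o(nz)\;,
\]
so $e\ge(1-o(1))z/8$. In both cases $z=d+O(1)$.
\end{proof}

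\subsection*{Small defect}
Now let $G$ have maximum degree $d=z+1$, diameter at most $k$ and defect $f$ with $1\le f<z$. Counting from a vertex of degree less than $d$ would give $f\ge\sum_{i<k}z^i$, so $G$ is regular. Hence
\[
C\coloneqq S_k-J=F(A)-J
\]
has non-negative integer entries and row sums $f$. Its eigenvalues on $\one^\perp$ are the errors of the $n-1$ eigenvalues of $A$ other than $d$.

Suppose that two different non-backtracking walks of length at most $k-1$ lead from $u$ to $v$. They can both be continued to at least $d-2$ neighbours of $v$, so row $u$ of $C$ has sum at least $d-1>f$, a contradiction. Thus
\begin{equation}\label{eq:unique}
(S_{k-1})_{u,v}\le1\qquad\text{for all }u,v\;.
\end{equation}
In particular, $G$ has no cycle of length at most $2k-2$, so it is tame. Moreover, two different paths of length $k$ with the same ends share no inner vertex, and so form a $2k$-cycle.

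Since $C$ may have large entries, its row sums alone give only $\norm C_1\le nf$. The next proposition improves on this.

\begin{prop}\label{prop:defect}
With $\alpha\coloneqq k^2/(k^2-k+1)$ we have $\norm C_1=O(nf^{\alpha/2})$.
\end{prop}
\begin{proof}
Call a path of length $k$ an \emph{arc} if it lies on a $2k$-cycle. The ends $u,v$ of an arc satisfy $C_{u,v}\ge1$, and they are joined by at most $C_{u,v}+1\le2C_{u,v}$ arcs. So at most $2f$ arcs start at each vertex, and there are at most $nf$ arcs in total.

\smallskip\noindent\emph{A subgraph of small degree.}
Let $h\ge1$ be a real parameter. Start with the family of all $2k$-cycles of $G$. As long as some arc lies on at least one but fewer than $h$ cycles of the family, discard these cycles. No arc is used twice, so at most $hnf$ cycles are discarded. Let $H$ be the spanning subgraph of $G$ formed by the edges of the remaining cycles.

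Let $v_0,\dots,v_j$ be a path on a remaining cycle, where $1\le j<k$. Extend it backwards along that cycle to an arc ending in $v_j$. This arc lies on at least $h$ remaining cycles, and their complementary arcs share no inner vertex. So there are at least $h$ vertices $v_{j+1}$ for which $v_0,\dots,v_{j+1}$ is a path on a remaining cycle. By induction, each directed edge of $H$ begins at least $h^{k-1}$ arcs. Hence the maximum degree of $H$ satisfies
\begin{equation}\label{eq:degH}
\Delta_H\le2f/h^{k-1}\;.
\end{equation}
Let $P$ be the matrix that counts the paths of length $k$ in $H$. We estimate $C-P$ and $P$ separately.

\smallskip\noindent\emph{The matrix $C-P$.}
We have $(C-P)_{u,v}=q-1$, where $q\coloneqq(S_k-P)_{u,v}\ge0$. We split the sum $\norm{C-P}_2^2$ according to the value of $q$.
\begin{itemize}
\item If $q=0$, then $P_{u,v}\ge1$. There are at most $n\Delta_H^k$ such pairs, each contributing $1$.
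\item If $q\in\{1,2\}$, then $(q-1)^2\le C_{u,v}$. These pairs contribute at most $nf$.
\item If $q\ge3$, then by~\eqref{eq:unique} there are $q'\ge q-1\ge2$ paths of length $k$ from $u$ to $v$ that are not contained in $H$, and $(q-1)^2\le2q'(q'-1)$. Each ordered pair of these paths forms a discarded cycle with a chosen root and orientation. So these pairs $(u,v)$ contribute at most $2\cdot4k\cdot hnf$.
\end{itemize}
Consequently,
\[
\norm{C-P}_1\le\sqrt n\,\norm{C-P}_2=O\bigl(n\Delta_H^{k/2}+n\sqrt{hf}\bigr)\;.
\]

\smallskip\noindent\emph{The matrix $P$.}
We may assume that $H$ has an edge. Let $A_H$ and $D_H$ be its adjacency and degree matrices, and let $P_i$ count its non-backtracking walks of length $i$, so that $P=P_k$. By Lemma~\ref{lem:rec},
\[
P_1=A_H,\qquad P_2=A_H^2-D_H,\qquad P_{i+1}=A_HP_i-(D_H-I)P_{i-1}\quad(i\ge2)\;.
\]
So $P$ is a signed sum of $O(1)$ products. Each product has $j$ factors $A_H$, for some odd $j\le k$, and $(k-j)/2$ diagonal factors of operator norm at most $\Delta_H$.

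A closed walk of length $2k-2$ in $H$ runs through a tree, so $\tr A_H^{2k-2}=O(n\Delta_H^{k-1})$. As $j\le2k-2$, the power mean inequality gives $\norm{A_H}_j^j=O(n\Delta_H^{j/2})$. Applying Fact~\ref{fact:norms}(b) to each product, we get $\norm P_1=O(n\Delta_H^{k/2})$.

\smallskip
By~\eqref{eq:degH} we conclude that $\norm C_1=O\bigl(n(f/h^{k-1})^{k/2}+n\sqrt{hf}\bigr)$. For $h\coloneqq f^{(k-1)/(k^2-k+1)}$, both terms equal $nf^{\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:diam3} and~\ref{thm:diam5}]
We have $f\ge1$ by~\cite{HS,BI73,Dam}. After adjusting $c$, we may therefore assume that $d$ is large and $f<z=d-1$.

We claim that $\norm C_1=\Omega(n\sqrt z)$. If $\norm C_1>n\sqrt z$, this is clear. Otherwise at most $1+nz^{-1/4}$ indices satisfy $|\mu_i|>z^{3/4}$, and the index of the eigenvalue $d$ is among them. The other indices form a bulk $\sigma$ with $\sum_{i\in\sigma}|\mu_i|\le\norm C_1$, so the claim follows from Theorem~\ref{thm:bulk7} or~\ref{thm:bulk11}.

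Proposition~\ref{prop:defect} now gives $f=\Omega(z^{1/\alpha})$. Here $1/\alpha=7/9$ for $k=3$ and $1/\alpha=21/25$ for $k=5$.
\end{proof}

\section{Girth seven and diameter three}\label{sec:seven}

Theorem~\ref{thm:bulk7} follows from Garbe's argument with $\det(2A+I)$ in~\cite[Section~4]{Gar}. We repeat it to check that the eigenvalues outside the bulk do no harm.

\begin{proof}[Proof of Theorem~\ref{thm:bulk7}]
Put $\eta\coloneqq z^{-1/25}$. We have $F(\pm\sqrt{2z})=F(-1)=z$, $F(0)=-z$ and $F(\pm\sqrt{2z}-1)=-3z\pm\sqrt{2z}$. So for $|\mu|<z$ the cubic $F-\mu$ has one root in each of the intervals
\[
(-\sqrt{2z}-1,-\sqrt{2z}),\qquad(-1,0),\qquad(\sqrt{2z}-1,\sqrt{2z})\;.
\]
Let $\nmi\coloneqq|\smid|$ and $\nout\coloneqq|\sigma|-\nmi$. Then $\nout(\sqrt{2z}-1)^2\le\tr A^2\le n(z+2)$. Hence $\nout\le n/2+O(\eta n)$ and $\nmi\ge n/2-O(\eta n)$.

The identity $8F(x)-1=(2x+1)(4x^2+2x-8z-1)$ gives $|2\lambda_i+1|\le(1+8|\mu_i|)/(8z-1)$ for $i\in\smid$. Let $\rho$ be the mean of $|\mu_i|$ over $\smid$. By the AM--GM inequality, the geometric mean of $|2\lambda_i+1|$ over $\smid$ is at most $\xi\coloneqq(1+8\rho)/(8z-1)$. Note that $1/(8z)<\xi<1$.

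The integer $\det(2A+I)$ is odd, because $2A+I\equiv I\pmod2$. All eigenvalues of $A$ are $O(z)$, so
\[
0\ \le\ \log|\det(2A+I)|\ \le\ \nmi\log\xi+\nout\log(\sqrt{8z}+3)+O(\eta n\log z)\ \le\ \frac n2\log\bigl(\xi\sqrt{8z}\bigr)+o(n)\;.
\]
Thus $\xi\ge(1-o(1))/\sqrt{8z}$, and so $\rho\ge(1-o(1))\sqrt{z/8}$.
\end{proof}

\section{Girth eleven and diameter five}\label{sec:eleven}

\subsection*{Setup}
We now prove Theorem~\ref{thm:bulk11}. Let $k=5$, let $G$ be tame and let $\sigma$ be a bulk. Put
\[
\ell\coloneqq\log z\qquad\text{and}\qquad\rho\coloneqq1+\frac1n\sum_{i\in\sigma}|\mu_i|\;.
\]
We have to show that $\rho=\Omega(\sqrt z)$, so we may assume that
\begin{equation}\label{eq:rho}
\rho\le\sqrt z\;.
\end{equation}

\subsection*{Outline}
The proof has four steps.
\begin{enumerate}[(1)]
\item The bulk splits into middle, inner and outer eigenvalues in the approximate proportions $2:3:1$.
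\item All but $O(n/\ell)$ irreducible factors of the characteristic polynomial have their roots in exactly these proportions.
\item Such a factor has degree $\Omega(\ell)$, since otherwise the product of $3\lambda+1$ over its roots would not be an integer. Hence all multiplicities are $O(n/\ell)$.
\item The product of the non-zero differences of eigenvalues then gives $\rho=\Omega(\sqrt z)$.
\end{enumerate}

\subsection*{Five clusters}
The next two lemmas adapt~\cite[Lemmas~5.1--5.3]{Gar}. We take from there the identities below and the polynomial
\[
Q(x)\coloneqq8x^2+4x-8z-1\;.
\]

\begin{lem}[Cluster Lemma]\label{lem:clusters}
For each $i\in\sigma$ there is $y_i\in\{0,\pm1,\pm\sqrt3\}$ with $\lambda_i=y_i\sqrt z+O(1)$. Moreover, the following hold for $i,j\in\sigma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y_i=y_j$, then $|\lambda_i-\lambda_j|=O\bigl((|\mu_i|+|\mu_j|)/z^2\bigr)$.
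\item If $y_i=0$, then $3\lambda_i+1=\frac5{27z}\bigl(1+O(z^{-1/4})\bigr)$.
\item If $y_i=\pm1$, then $|Q(\lambda_i)|=O\bigl((1+|\mu_i|/\sqrt z)/z\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have
\[
F(y\sqrt z)=z^{5/2}\,y(y^2-1)(y^2-3)+z^2(y^4-3y^2+1)\;.
\]
For $y=\lambda_i/\sqrt z$ this gives $y(y^2-1)(y^2-3)=O((1+y^4)/\sqrt z)$. So $y$ is bounded, and it lies within $O(z^{-1/2})$ of one of the five simple roots of the left-hand side. Differentiating the identity shows that $|F'|=\Omega(z^2)$ within distance $O(1)$ of $y_i\sqrt z$. Part (a) follows by the mean value theorem.

If $y_i=0$, then $\lambda_i=O(1)$. The identity
\[
F(x)=z^2(3x+1)-zx^2(4x+3)+x^4(x+1)
\]
first gives $\lambda_i=-\frac13+O(1/z)$, and then $z^2(3\lambda_i+1)=\frac5{27}z+O(z^{3/4})$. This is (b).

For (c) we use
\[
64F(x)=Q(x)\bigl(8x^3+4x^2-(24z+1)x-8z+1\bigr)+1-5x\;.
\]
At $x=\pm\sqrt z+O(1)$ the cubic factor has absolute value $16z^{3/2}+O(z)$, while $1-5x=O(\sqrt z)$.
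\end{proof}

We call $i\in\sigma$ \emph{middle}, \emph{inner} or \emph{outer} if $y_i^2$ is $0$, $1$ or $3$, respectively. Let $\nmi$, $\nin$ and $\nout$ be the numbers of such indices.

\begin{lem}[Cluster Size Lemma]\label{lem:sizes}
Up to errors $O(n/\ell)$, we have $\nmi=n/3$, $\nin=n/2$ and $\nout=n/6$.
\end{lem}
\begin{proof}
As $G$ is tame, every closed walk of length at most $6$ runs through a tree, and
\[
\tr A^2=nz+O(n),\qquad\tr A^4=\sum_u\bigl(2(\deg u)^2-\deg u\bigr)=2nz^2+O(nz),\qquad\tr A^6=O(nz^3)\;.
\]
At most $nz^{-1/25}$ indices lie outside $\sigma$. By H\"older's inequality and the bound on $\tr A^6$, they contribute $O(nz^{-1/75})=O(n/\ell)$ to each of the sums $\sum_i\lambda_i^2/z$ and $\sum_i\lambda_i^4/z^2$. By Lemma~\ref{lem:clusters}, the equations
\[
\nmi+\nin+\nout=n,\qquad\nin+3\nout=n,\qquad\nin+9\nout=2n
\]
therefore hold up to errors $O(n/\ell)$. Solving them gives the lemma.
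\end{proof}

\subsection*{All multiplicities are small}
The next lemma carries out steps (2) and (3).

\begin{lem}[Factor Lemma]\label{lem:factors}
The characteristic polynomial of $A$ has $O(n/\ell)$ irreducible factors over $\mathbb Q$, counted with multiplicity. In particular, every eigenvalue of $A$ has multiplicity $O(n/\ell)$.
\end{lem}
\begin{proof}
Partition $\{1,\dots,n\}$ into \emph{blocks}, each of which lists the roots of one irreducible factor. An irreducible factor has simple roots, so the second statement follows from the first.

For a block $K$, let $N\coloneqq|K|$. Let $N_{\mathrm{mid}}$ and $N_{\mathrm{in}}$ be the numbers of its middle and inner indices, and let $N_*\coloneqq|K\setminus\sigma|$. Define
\[
a_K\coloneqq N-3N_{\mathrm{mid}},\qquad b_K\coloneqq N-2N_{\mathrm{in}},\qquad\varepsilon_K\coloneqq\frac N\ell+N_*+\frac1{\ell\sqrt z}\sum_{i\in K\cap\sigma}|\mu_i|\;.
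\]
By Lemma~\ref{lem:sizes}, the definition of a bulk and~\eqref{eq:rho},
\begin{equation}\label{eq:sums}
\sum_Ka_K=O(n/\ell),\qquad\sum_Kb_K=O(n/\ell),\qquad\sum_K\varepsilon_K=O(n/\ell)\;.
\end{equation}

No algebraic integer is a root of $3x+1$ or of $Q(x)=4(2x^2+x-2z)-1$. By Fact~\ref{fact:integers}, the products $\prod_{i\in K}(3\lambda_i+1)$ and $\prod_{i\in K}Q(\lambda_i)$ are therefore non-zero integers. Lemma~\ref{lem:clusters} and $|\lambda_i|\le\Delta$ give the following upper bounds, each up to an additive $O(1)$:
\[
\begin{array}{c|cccc}
 & \text{middle} & \text{inner} & \text{outer} & i\notin\sigma\\ \hline
\log|3\lambda_i+1|\rule{0pt}{12pt} & -\ell & \ell/2 & \ell/2 & \ell\\
\log|Q(\lambda_i)| & \ell & -\ell+|\mu_i|/\sqrt z & \ell & 2\ell
\end{array}
\]
Summing each row over $K$, we obtain
\[
0\le\tfrac12\ell\,a_K+O(\ell\,\varepsilon_K)\qquad\text{and}\qquad0\le\ell\,b_K+O(\ell\,\varepsilon_K)\;.
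\]
So the negative parts of $a_K$ and $b_K$ are $O(\varepsilon_K)$. With~\eqref{eq:sums} this gives $\sum_K(|a_K|+|b_K|)=O(n/\ell)$. The numbers $N_*$ also add up to $O(n/\ell)$. All these quantities are integers, so all but $O(n/\ell)$ blocks satisfy $a_K=b_K=N_*=0$.

Such a block consists of $2\tau$ middle, $3\tau$ inner and $\tau$ outer indices, for some integer $\tau\ge1$. We claim that $\tau>\ell/30$. Suppose otherwise. By Lemma~\ref{lem:clusters}, up to a factor $1+O(z^{-1/4})$, the number $(3\lambda_i+1)^2$ equals $25/(729z^2)$, $9z$ or $27z$ for middle, inner or outer $i$, respectively. Since
\[
\Bigl(\frac{25}{729z^2}\Bigr)^2(9z)^3(27z)=\frac{625}{27}\;,
\]
we get
\[
27^\tau\prod_{i\in K}(3\lambda_i+1)^2\ =\ 625^\tau\bigl(1+O(\ell z^{-1/4})\bigr)\ =\ 625^\tau+o(1)\;,
\]
where we used $625^\tau\le625^{\ell/30}\le z^{0.22}$. The left-hand side is an integer divisible by $3$, and $625^\tau$ is an integer not divisible by $3$. This contradiction proves the claim.

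Each of these blocks thus has more than $\ell/5$ elements, so there are at most $5n/\ell$ of them.
\end{proof}

\subsection*{The errors are large}
We can now justify the count from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:bulk11}]
Let $p$ be the number of ordered pairs $(i,j)\in\sigma^2$ with $y_i=y_j$ and $\lambda_i\ne\lambda_j$. The inner indices form two clusters, and so do the outer ones. By convexity and Lemmas~\ref{lem:sizes} and~\ref{lem:factors},
\begin{equation}\label{eq:pairs}
p\ \ge\ \nmi^2+\frac{\nin^2}2+\frac{\nout^2}2-O\Bigl(\frac{n^2}\ell\Bigr)\ \ge\ \Bigl(\frac19+\frac18+\frac1{72}\Bigr)n^2-O\Bigl(\frac{n^2}\ell\Bigr)\ =\ \frac{n^2}4-O\Bigl(\frac{n^2}\ell\Bigr)\;.
\end{equation}
For each of these $p$ pairs, Lemma~\ref{lem:clusters}(a) and $\log x\le x$ give
\[
\log|\lambda_i-\lambda_j|\ \le\ \log\frac\rho{z^2}+\frac{|\mu_i|+|\mu_j|}\rho+O(1)\;.
\]
By the definition of $\rho$, the terms $(|\mu_i|+|\mu_j|)/\rho$ add up to at most $2n^2$. Every other pair in $\sigma^2$ satisfies $|\lambda_i-\lambda_j|=O(\sqrt z)$. The $O(n^2/\ell)$ pairs outside $\sigma^2$ satisfy $|\lambda_i-\lambda_j|=O(z)$.

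By Fact~\ref{fact:integers}, the product of all non-zero differences $\lambda_i-\lambda_j$ is a non-zero integer. Hence
\[
0\ \le\ \sum_{(i,j):\,\lambda_i\ne\lambda_j}\log|\lambda_i-\lambda_j|\ \le\ p\log\frac\rho{z^2}+(n^2-p)\frac\ell2+O(n^2)\ =\ \frac{n^2\ell}2-p\log\frac{z^{5/2}}\rho+O(n^2)\;.
\]
Since $1\le\rho\le\sqrt z$, the last logarithm is positive and $O(\ell)$. So~\eqref{eq:pairs} yields
\[
0\ \le\ \frac{n^2\ell}2-\frac{n^2}4\log\frac{z^{5/2}}\rho+O(n^2)\ =\ \frac{n^2}4\log\frac\rho{\sqrt z}+O(n^2)\;.
\]
Therefore $\rho=\Omega(\sqrt z)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Limits of the method}
For regular graphs of girth $7$, Theorem~\ref{thm:girth7} does not go beyond~\cite{Gar}. We do not know whether the excess of regular graphs of girth $7$ or $11$ must be superlinear in $d$.

The linear bound for the defect, left open in~\cite{Gar}, also remains open. Theorems~\ref{thm:bulk7} and~\ref{thm:bulk11} are strong enough to give it for both diameters, provided that Proposition~\ref{prop:defect} holds with $\alpha=1$. Our proof of that proposition loses by counting all paths of length $k$ in $H$, including those that lie on no $2k$-cycle.

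\subsection*{Cages}
There is no Moore graph of girth $11$ and degree $d\ge3$. So, after decreasing $c$, Theorem~\ref{thm:girth11} shows that every $(d,11)$-cage with $d\ge3$ has excess at least $c\,d$.

\subsection*{Tur\'an numbers}
Fix $k\ge2$, let $n$ be large, and define $d_n\ge2$ by $m(d_n,k)=n$. By~\cite{AHL}, a graph of order $n$ and girth at least $2k+1$ has average degree $d\le d_n$. If $d\ge d_n-1$, then Theorem~\ref{thm:fractional} gives $d_n-d=\Omega(\langle d\rangle)$. Since $\langle d_n\rangle\le\langle d\rangle+(d_n-d)$, every such graph has at most
\[
\tfrac12\,n\,d_n-\Omega\bigl(\langle d_n\rangle\,n\bigr)
\]
edges. So the bound of Alon, Hoory and Linial improves in its linear term whenever $d_n$ is bounded away from the integers. For graphs without $4$-cycles, Ma and Yang~\cite{MY} obtained a saving in the linear term for a set of orders $n$ of positive density.

\appendix
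\section{Facts from linear algebra and number theory}\label{app:facts}

\begin{fact}[see~\cite{Bha}]\label{fact:norms}
Let $X,X_1,\dots,X_r,Y$ be real $n\times n$ matrices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\norm\cdot_p$ with $1\le p\le\infty$ is a norm, and $\norm X_1\le\sqrt n\,\norm X_2$. If $X$ is symmetric, its singular values are the absolute values of its eigenvalues, and $\norm X_\infty$ is at most its largest absolute row sum.
\item If $1\le p_1,\dots,p_r\le\infty$ and $\sum_i1/p_i=1$, then $\norm{X_1\cdots X_r}_1\le\prod_i\norm{X_i}_{p_i}$.
\item If $Y$ has rank $1$, then the squares of all singular values of $X$ except the largest add up to at most $\norm{X-Y}_2^2$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:integers}
Let $g\in\mathbb Z[x]$ be monic with roots $\theta_1,\dots,\theta_N$, listed with multiplicity. The monic factors of $g$ over $\mathbb Q$ lie in $\mathbb Z[x]$. For every $P\in\mathbb Z[x]$, the product $\prod_iP(\theta_i)$ is an integer. The product of $\theta_i-\theta_j$ over all ordered pairs $(i,j)$ with $\theta_i\ne\theta_j$ is a non-zero integer.
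\end{fact}
\begin{proof}
The first statement is Gauss's lemma. Both products are algebraic integers. They are fixed by the Galois group of the splitting field of $g$, which permutes the roots and preserves their multiplicities. So they are rational, and hence integers.
\end{proof}

\end{document}
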